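\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ddef}[thm]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rank}
\def\ZZ{{\bf Z}}
\def\NN{{\bf N}}
\def\pp{{S_+}}
\def\ip{{\mathfrak p}}
\def\iq{{\mathfrak q}}
\def\Ip{{\mathfrak P}}
\def\Iq{{\mathfrak Q}}
\def\ia{{\mathfrak a}}
\def\im{{\mathfrak m}}
\def\PP{{\mathcal P}}
\def\g{{\gamma}}
\def\fini{{$\quad\quad\Box$}\medskip}

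\begin{document}

\title[Tameness and stability over an arbitrary base ring]
{Tameness and stability of local cohomology over an arbitrary Noetherian base ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $S$ be a Noetherian standard graded algebra over a ring $R$, and $M$ a finitely generated graded $S$-module. The $R$-modules $H^i_\pp(M)_\mu$ are finitely generated and vanish for $\mu\gg0$. Their behaviour for $\mu\ll0$ is more delicate. A graded module is \emph{tame} if its components of very negative degree are either all zero or all nonzero, and Brodmann and Hellus \cite{BrH} asked whether $H^i_\pp(M)$ is always tame. Cutkosky and Herzog \cite{CH} found a counterexample with $\dim R=3$ (see also \cite{CCHS}).

In dimension two, the earlier results restrict the ring $R$. Tameness was proved by Brodmann, Fumasoli and Lim for semilocal rings \cite{BFL}, and by Chardin, Jouanolou and Rahimi for rings that are local or quotients of Gorenstein rings \cite[7.4]{CJR}. The associated primes of $H^i_\pp(M)_\mu$ are known to stabilize over semilocal domains \cite{BFL} and over rings essentially of finite type over a field \cite{Br}. Over the latter, depth stabilizes too \cite{BB}. The results of \cite{Br,BB} hold in codimension at most two, whatever the dimension. The paper \cite{BJ} reports that Chardin and Jouanolou extended the result of \cite{Br} to quotients of Gorenstein rings.

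Our first goal is to remove all these restrictions. Over \emph{any} Noetherian ring, we show that the depth of $H^i_\pp(M)_\mu$ at the primes of height at most two is constant below some degree, which is the same for all these primes (Theorem \ref{codim2}). Thus tameness, stability of associated primes and stability of depth hold over every Noetherian ring of dimension at most two (Theorem \ref{dim2}). In height three, tameness holds uniformly outside a finite set of primes (Corollary \ref{codim3}). This answers a question raised by Brodmann and Jahangiri in \cite[Section 3]{BJ}.

Our second goal is to decide whether stability characterizes the rings of dimension at most two. We prove that the supports fail to stabilize, for a suitable $M$, over \emph{every} ring of dimension at least four. Tameness itself fails as soon as some finitely generated $R$-module admits a regular sequence of length three. In dimension three, however, the answer depends on the ring. Let $R$ be a complete local domain of dimension three with uncountable residue field, over which the length of $H^2_\im(E)$ is at least a fixed positive multiple of the rank of $E$, for every finitely generated module $E$. We show that the associated primes then stabilize for all $S$ and $M$. The recent counterexamples to the small Cohen-Macaulay conjecture include such rings \cite{Ch,AC}. See Theorem \ref{which} and Example \ref{exist}.

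Section 1 contains a generic freeness result, which replaces the use of a dualizing complex. We apply it in Section 2 to primes of small height. The counterexamples are built in Section 3. Sections 4 and 5 treat dimension three, and Section 6 draws the conclusions.

\section{Generic freeness and depth}

Throughout, $R$ is a Noetherian ring. Local cohomology is unchanged when $S$ is replaced by a polynomial ring that maps onto it, so we take $S=R[X_1,\ldots,X_n]$ until Section 6. Maps of graded modules have degree zero, and the zero module has depth $+\infty$.

In this section $M$ is a bounded complex of finitely generated graded $S$-modules, and $H^i:=H^i_\pp(M)$ is the cohomology of its total \v Cech complex. The following facts pass from modules to complexes by long exact sequences. Only finitely many $H^i$ are nonzero. Their components are finitely generated over $R$ and vanish in large degrees. If $(R,\im)$ is local, then $H^i_{\im+\pp}(M)$ is an Artinian $S$-module.

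For $t\in R$, let $K(t;M)$ be the mapping cone of multiplication by $t$ on $M$. There are exact sequences
\begin{equation}\label{cone}
0\to H^i/tH^i\to H^i_\pp(K(t;M))\to (0:_{H^{i+1}}t)\to 0.
\end{equation}

Let $\ia\subseteq R$ be the annihilator of the cohomology of $M$, so that $V(\ia)$ is the set of primes of $R$ at which $M$ is not exact. For $\ip\in\spec(R)$ set
$$
h_M(\ip):=\dim (R/\ia)_\ip\leq \hgt\ip .
$$
If $h_M(\ip)\leq0$, a power of $\ip$ kills the cohomology of $M_\ip$, hence $(H^i)_\ip$ is Artinian over $S\otimes_RR_\ip$. The complex $K(t^k;M)$ is exact off $V(\ia+tR)$. Therefore, if $h_M(\ip)\leq c+1$ with $c\geq0$, there is $t\in\ip$ such that
\begin{equation}\label{drop}
h_{K(t^k;M)}(\ip)\leq c\quad\hbox{for all }k\geq1 .
\end{equation}

Fix $\ip\in\spec(R)$ and set $\bar R:=R/\ip$. For a graded $\bar R[X]$-module $N$, let $N^*:=\bigoplus_\mu\Hom_{\bar R}(N_{-\mu},\bar R)$.

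\begin{ddef}
A graded $S$-module $Z$ is \emph{elementary} if $Z_s\simeq (N^*)_s$ for some finitely generated graded $\bar R[X]$-module $N$ and some $s\in R\setminus\ip$. It is \emph{admissible} if it has a finite filtration by graded submodules with elementary quotients.
\end{ddef}

By Grothendieck's generic freeness lemma, $s$ can be chosen so that all components of $N_s$ are projective over $\bar R_s$. So if $Z$ is admissible, there is a single $s\notin\ip$ such that every $(Z_\mu)_s$ has a finite filtration whose quotients are finitely generated projective $\bar R_s$-modules. In particular $Z_s\to Z_\ip$ is injective.

\begin{lemma}\label{wide}
Extensions of admissible modules are admissible. So are kernels and cokernels of maps between admissible modules.
\end{lemma}

{\it Proof.} The first claim is clear. Let $f:Z\to Y$ be a map of admissible modules.

Assume first that $Z$ and $Y$ are elementary. After inverting some $s\notin\ip$, they are the duals of finitely generated modules with projective components, so $f=g^*$ for a map $g$ between these modules. After inverting a further element, the kernel, image and cokernel of $g$ have projective components. Then $\ker f=(\coker g)^*$ and $\coker f=(\ker g)^*$, so both are elementary.

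Assume next that only $Y$ is elementary. We show that $\ker f$ is admissible and $\coker f$ is elementary, by induction on the length of a filtration of $Z$. Let $Z'\subset Z$ be the last proper step, $f'$ the restriction of $f$ to $Z'$, and $f'':Z/Z'\to\coker f'$ the induced map. By induction, $f''$ is a map of elementary modules. We have $\coker f=\coker f''$, and $0\to\ker f'\to\ker f\to\ker f''\to0$ is exact.

In general, we use induction on the length of a filtration of $Y$. Let $Y'$ be its last proper step, and consider the induced maps $g:Z\to Y/Y'$ and $f':\ker g\to Y'$. Then $\ker f=\ker f'$, and $0\to\coker f'\to\coker f\to\coker g\to0$ is exact.\fini

For a module over a domain and $\ip=0$, the next statement is the classical generic freeness of local cohomology (see \cite{HR} and \cite{BFL}).

\begin{pro}\label{ht0}
If $h_M(\ip)\leq0$, then all $H^i$ are admissible.
\end{pro}

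{\it Proof.} By Lemma \ref{wide}, if the conclusion holds for two terms of a distinguished triangle, it holds for the third. So we may assume that $M$ is a module. There are $k$ and $s\notin\ip$ with $(\ip^kM)_s=0$, and the conclusion is trivial for $\ip^kM$. Filtering by the powers of $\ip$, we may therefore assume that $\ip M=0$. Let $F_\bullet$ be a resolution of $M$ by finite graded free $\bar R[X]$-modules. Then $H^i\simeq H_{n-i}(H^n_\pp(F_\bullet))$, and each $H^n_\pp(F_j)$ is elementary.\fini

\begin{pro}\label{ht1}
Assume that $h_M(\ip)\leq1$, and let $t\in\ip$ satisfy {\rm(\ref{drop})} with $c=0$. Then $(0:_{H^i}t)$ and $H^i/tH^i$ are admissible for all $i$.
\end{pro}

{\it Proof.} The modules $Z^j_k:=H^j_\pp(K(t^k;M))$ are admissible by Proposition \ref{ht0}, and they are Artinian at $\ip$. Set $H:=H^i$ and $\Gamma:=H^0_{(t)}(H)$. Each component of $\Gamma$ is killed by a power of $t$. We show that, near $\ip$, one power works for all components.

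By (\ref{cone}), $(0:_Ht)$ is a quotient of $Z^{i-1}_1$. Hence the descending chain $((0:_Ht)\cap t^k\Gamma)_\ip$ is stationary. Its limit vanishes in each degree, so it is zero. As $t^k\Gamma$ is $t$-power torsion, we get $(t^k\Gamma)_\ip=0$ for some $k$. Since $t$ is a nonzerodivisor on $H/\Gamma$, there are inclusions
$$
t^k\Gamma/t^{k+1}\Gamma\subseteq\Gamma/t^{k+1}\Gamma\subseteq H/t^{k+1}H\subseteq Z^i_{k+1}.
$$
Choose $s\notin\ip$ such that $(Z^i_{k+1})_s\to(Z^i_{k+1})_\ip$ is injective. Then $t^k\Gamma_s=t^{k+1}\Gamma_s$, and it follows, degree by degree, that $t^k\Gamma_s=0$.

The natural map $K(t^{k+1};M)\to K(t;M)$ induces a surjection on the left terms of (\ref{cone}), and multiplication by $t^k$ on the right terms. Thus
$$
\coker(Z^{i-1}_{k+1}\to Z^{i-1}_1)\simeq (0:_Ht)/t^k(0:_Ht^{k+1}).
$$
This module is admissible by Lemma \ref{wide}, and $t^k(0:_Ht^{k+1})_s=0$. Hence $(0:_{H^i}t)$ is admissible, for every $i$. By (\ref{cone}) and Lemma \ref{wide}, so is $H^i/tH^i$.\fini

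\begin{thm}\label{generic}
If $h_M(\ip)\leq1$, there exists $s\in R\setminus\ip$ such that every prime $\iq\supseteq\ip$ with $s\notin\iq$ satisfies
\begin{equation}\label{formula}
\depth (H^i_\mu)_\iq=\depth (H^i_\mu)_\ip+\depth (R/\ip)_\iq\quad\hbox{for all $i$ and $\mu$.}
\end{equation}
In particular, no such prime $\iq\neq\ip$ is associated to any $H^i_\mu$.
\end{thm}

{\it Proof.} Take $t$ as in Proposition \ref{ht1}. Choose $s\notin\ip$ such that the components of all $(0:_{H^i}t)_s$ and $(H^i/tH^i)_s$ have finite filtrations with projective $\bar R_s$-modules as quotients. Set $E:=(H^i_\mu)_\iq$ and $\delta:=\depth\bar R_\iq$. Let $C$ be the complex $E\stackrel{t}{\to}E$, placed in degrees $0$ and $1$.

Each $H^j(C)$ is filtered by finite free $\bar R_\iq$-modules, so it is zero or has depth $\delta$. Which case occurs does not depend on $\iq$. Let $\varepsilon\in\{0,1,+\infty\}$ be the least $j$ with $H^j(C)\neq0$. Then the least $j$ with $H^j_\iq(C)\neq0$ is $\varepsilon+\delta$. On the other hand, $t$ is not injective on any nonzero $H^j_\iq(E)$, so this least $j$ is also $\depth E$. Hence $\depth E=\varepsilon+\delta$. The case $\iq=\ip$ gives $\varepsilon=\depth(H^i_\mu)_\ip$.\fini

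\section{Depth and associated primes in small codimension}

From now on, $M$ is a finitely generated graded $S$-module. We keep the notation $H^i=H^i_\pp(M)$.

\begin{pro}\label{finite}
There is a finite set $\PP$ of primes of height at most two such that every prime $\iq$ of height at most two contains some $\ip\in\PP$ for which {\rm(\ref{formula})} holds.

In particular, $\PP$ contains every prime of height at most two that is associated to some $H^i_\mu$.
\end{pro}

{\it Proof.} Otherwise, take a minimal closed subset of $\spec(R)$ whose primes of height at most two cannot be treated by a finite set. It is irreducible, say $V(\ip)$. Formula (\ref{formula}) is trivial for $\iq=\ip$, so $\hgt\ip\leq1$. With $s$ as in Theorem \ref{generic}, the prime $\ip$ treats $V(\ip)\setminus V(s)$. By minimality a finite set treats $V(\ip+sR)$, a contradiction.

If $\iq$ is associated to $H^i_\mu$, then (\ref{formula}) gives $\depth(R/\ip)_\iq=0$, so $\iq=\ip$.\fini

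Recall that a graded Artinian $S$-module $Z$ is tame. Indeed, $Z/\pp Z$ has finitely many nonzero components, so $Z_\mu=S_1Z_{\mu-1}$ for $\mu\ll0$. The next proof reduces to this fact, as in \cite{BFT,BFL}. Proposition \ref{finite} makes it work for every local ring.

\begin{pro}\label{local}
If $(R,\im)$ is local of dimension at most two, then $H^0_\im(H^i)$ and $H^1_\im(H^i)$ are tame.
\end{pro}

{\it Proof.} Consider the spectral sequence of graded $S$-modules
\begin{equation}\label{ss}
E_2^{p,q}=H^p_\im(H^q)\ \Rightarrow\ H^{p+q}_{\im+\pp}(M).
\end{equation}
Only the columns $p=0,1,2$ can be nonzero. Hence $H^1_\im(H^i)=E_\infty^{1,i}$ is Artinian, and therefore tame.

By Proposition \ref{finite}, there is $t\in\im$ outside all nonmaximal primes that are minimal in $R$ or associated to some $H^i_\mu$. Then $H^0_\im(H^i_\mu)=0$ if and only if $Z_\mu=0$, where $Z:=(0:_{H^i}t)$. Choose $u\in\im$ with $\dim R/(t,u)=0$. By (\ref{cone}), $Z$ is a quotient of $Y:=H^{i-1}_\pp(K(t;M))$, and $Y/uY$ embeds in the Artinian module $H^{i-1}_\pp(K(u;K(t;M)))$. So $Z/uZ$ is Artinian. By Nakayama's lemma, $Z$ is tame.\fini

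\begin{thm}\label{codim2}
There exists $\mu_0$ such that, for every $i$ and every prime $\iq$ of height at most two, $\depth (H^i_\mu)_\iq$ is independent of $\mu\leq\mu_0$.
\end{thm}

{\it Proof.} Let $\PP$ be as in Proposition \ref{finite}. By Proposition \ref{local}, there is $\mu_0$ such that the vanishing of $H^j_{\ip}((H^i_\mu)_\ip)$ is independent of $\mu\leq\mu_0$, for all $\ip\in\PP$, all $i$ and $j=0,1$.

The case $j=0$ shows that the associated primes of $H^i_\mu$ of height at most two are independent of $\mu\leq\mu_0$. Hence so is the vanishing of $(H^i_\mu)_\ip$, for $\ip\in\PP$. The depth of $(H^i_\mu)_\ip$ lies in $\{0,1,2,+\infty\}$, so these three vanishing conditions determine it. Formula (\ref{formula}) gives the result for every $\iq$.\fini

In height three, finiteness survives for minimal primes. The argument adapts that of \cite[3.4]{BJ}, where $t$ is required to be a nonzerodivisor on $M$ in large degrees.

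\begin{thm}\label{minimal}
Only finitely many primes of height at most three are minimal in the support of some $H^i_\mu$.
\end{thm}

{\it Proof.} Otherwise, take a minimal closed set containing infinitely many such primes. It has the form $V(\ip)$ with $\hgt\ip\leq2$. Choose $t\in\ip$ satisfying (\ref{drop}) with $c=1$, and let $s\notin\ip$ be given by Theorem \ref{generic} for the complex $K(t;M)$.

If $\iq\supsetneq\ip$ is minimal in the support of $H^i_\mu$, it is minimal in the support of $H^i_\mu/tH^i_\mu$. By (\ref{cone}) it is associated to $H^i_\pp(K(t;M))_\mu$, so $s\in\iq$. Thus $V(\ip+sR)$ contains infinitely many of our primes, a contradiction.\fini

\begin{cor}\label{codim3}
Let $\mu_0$ be as in Theorem \ref{codim2}. For all but finitely many primes $\iq$ of height three, and all $i$, the vanishing of $(H^i_\mu)_\iq$ is independent of $\mu\leq\mu_0$.
\end{cor}

{\it Proof.} Exclude the primes of Theorem \ref{minimal}. Then $\iq\in\supp (H^i_\mu)$ if and only if $\iq$ contains an associated prime of $H^i_\mu$ of height at most two.\fini

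\section{Gluing Rees modules}

The example in \cite{CH} comes from a torsion line bundle on an abelian surface. We obtain the same effect over a general ring by gluing Rees modules in a cycle, with a twist.

\begin{pro}\label{glue}
Let $E$ be a finitely generated $R$-module and $\lambda$ an automorphism of $E$. Let $a_1,\ldots,a_n$ be an $E$-regular sequence with $n\geq2$, generating the ideal $I$. There is a finitely generated graded module $M$ over $S=R[X_1,\ldots,X_n]$ with injective maps
$$
E/(IE+(\lambda^\mu-1)E)\longrightarrow H^2_\pp(M)_\mu\qquad(\mu\leq0).
$$
These maps are bijective if $n\geq3$.
\end{pro}

{\it Proof.} Set $I^\mu:=R$ for $\mu\leq0$. For $1\leq j\leq n$, let
$$
P_j:=\bigoplus_{\mu\in\ZZ}I^\mu E,\qquad Q_j:=\bigoplus_{\mu\in\ZZ}I^\mu(E/a_jE).
$$
On both modules, let $X_l$ act as $\lambda a_l$ for $l<j$ and as $a_l$ for $l\geq j$. Note that $X_jQ_j=0$.

The inclusion $P_j(1)\to P_j$ has cokernel ${\rm gr}_I(E)\simeq(E/IE)[X_1,\ldots,X_n]$. Hence $H^q_\pp(P_j)_{\mu+1}\to H^q_\pp(P_j)_\mu$ is onto for $q<n$. These modules vanish for $\mu\gg0$, because $(P_j)_{\geq0}$ is finitely generated. So $H^q_\pp(P_j)=0$ for $q<n$. Likewise ${\rm gr}_I(E/a_jE)\simeq(E/IE)[X_l:l\neq j]$; this can be checked at the primes containing $I$, where regular sequences can be permuted. So $H^q_\pp(Q_j)=0$ for $q<n-1$.

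Define $\phi:\bigoplus_jP_j\to\bigoplus_jQ_j$ in degree $\mu$ by
$$
\phi(f_1,\ldots,f_n):=(f_1-f_2,\ \ldots,\ f_{n-1}-f_n,\ f_n-\lambda^\mu f_1),
$$
where the $j$-th entry is read modulo $a_jE$. This map is $S$-linear. Indeed, $P_j$ and $P_{j+1}$ differ only in the action of $X_j$, and every $X_l$ acts as $\lambda a_l$ on $Q_n$.

Let $W:=\coker\phi$. For $\mu\leq0$, the relations coming from $f_2,\ldots,f_n$ identify the $n$ copies of $E$, and we find $W_\mu=E/(IE+(\lambda^\mu-1)E)$. Each $(Q_j)_0$ maps onto $W_0$, so each $X_j$ kills $W_0$. Since $W_0$ generates $W_{\geq0}$, we get $W_{>0}=0$. Thus $W=H^0_\pp(W)$. By the vanishing proved above, the connecting maps
$$
W\to H^1_\pp({\rm im}\,\phi)\to H^2_\pp(\ker\phi)
$$
are injective, and bijective if $n\geq3$. Finally $M:=(\ker\phi)_{\geq0}$ is finitely generated, and $H^2_\pp(M)=H^2_\pp(\ker\phi)$.\fini

\begin{cor}\label{wild}
Assume that a finitely generated $R$-module $E$ admits a regular sequence $a_1,a_2,a_3$, with $E\neq(a_1,a_2,a_3)E$. Then there is a finitely generated graded $R[X_1,X_2,X_3]$-module $M$ such that $H^2_\pp(M)$ is not tame.
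\end{cor}

{\it Proof.} Apply Proposition \ref{glue} to $E\oplus E$, with $\lambda$ the companion matrix of $z^2-z+1$. Then $\lambda^6=1$, and $\lambda-1=\lambda^2$ is invertible. For $\mu\leq0$, it follows that $H^2_\pp(M)_\mu$ is nonzero if $\mu\equiv0$, and zero if $\mu\equiv1$, modulo $6$.\fini

\begin{example}
Let $k$ be a field and take $E=R=k[a_1,\ldots,a_n,\lambda^{\pm1}]$. Consider the infinitely many primes $(a_1,\ldots,a_n,\pi)$, where $\pi$ is an irreducible factor of some $\lambda^\mu-1$ with $\mu<0$. For $n=2$, each is associated to a component of $H^2_\pp(M)$. For $n=3$, each is minimal in the support of a component. So the bounds on the height in Proposition \ref{finite} and Theorem \ref{minimal} are optimal. Local cohomology modules with infinitely many associated primes were first found by Singh \cite{Si} and Katzman \cite{Ka}, and with infinitely many minimal primes by Bhatt and Ma \cite{BM}.
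\end{example}

\section{A finiteness criterion in dimension three}

In this section and the next, $R$ is a complete local domain of dimension three with uncountable residue field $k$. By Cohen's theorem, $R$ is finite over a complete regular local subring $(A,\im)$ with residue field $k$. Let $K$ be the fraction field of $A$. Rank, length $\ell$, torsion and reflexivity refer to $A$, unless stated otherwise. Consider the condition
\begin{equation}\tag{$*$}
\begin{array}{c}
\hbox{there is $c>0$ such that $\ell(H^2_\im(E))\geq c\,\rk(E)$}\\
\hbox{for every finitely generated $R$-module $E$.}
\end{array}
\end{equation}
It does not depend on $A$. It implies that $R$ has no finitely generated module of depth three.

We need two lemmas on modules that are not finitely generated. The first is well known.

\begin{lemma}\label{top}
If $\Psi$ is an $A$-module with $H^3_\im(\Psi)=0$, then $H^2_\im(\Psi)=\im H^2_\im(\Psi)$.
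\end{lemma}

{\it Proof.} The \v Cech complex gives $k\otimes^{\bf L}_AR\Gamma_\im(\Psi)\simeq k\otimes^{\bf L}_A\Psi$. In cohomological degree two, the left side gives $k\otimes_AH^2_\im(\Psi)$ and the right side gives zero.\fini

\begin{lemma}\label{quotient}
Let $\Psi$ be an $R$-module of finite rank such that $H^1_\im(\Psi)=0$ and $H^2_\im(\Psi)$ has finite length. Let $\Psi^\circ$ be the intersection of the kernels of all $A$-linear maps $\Psi\to A$.

Then $G:=\Psi/\Psi^\circ$ is a finitely generated torsion free $R$-module, $H^1_\im(G)=0$, and $H^2_\im(\Psi)\to H^2_\im(G)$ is injective.
\end{lemma}

{\it Proof.} Every $A$-linear endomorphism of $\Psi$ preserves $\Psi^\circ$, so $\Psi^\circ$ is an $R$-submodule. As $\Psi$ has finite rank, finitely many linear forms define $\Psi^\circ$. Hence $G\subseteq A^r$ for some $r$, and $H^1_\im(G)\simeq H^0_\im(A^r/G)$ has finite length.

Since $\Hom_A(G,A)=\Hom_A(\Psi,A)$, the torsion free module $\Hom_A(\Psi^\circ,A)$ embeds in the torsion module $\Ext^1_A(G,A)$. So it is zero. As $A$ is complete, it is the Matlis dual of $H^3_\im(\Psi^\circ)=\Psi^\circ\otimes_AH^3_\im(A)$. Thus $H^3_\im(\Psi^\circ)=0$. The exact sequence
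$$
0\to H^1_\im(G)\to H^2_\im(\Psi^\circ)\to H^2_\im(\Psi)\to H^2_\im(G)
$$
shows that $H^2_\im(\Psi^\circ)$ has finite length. By Lemma \ref{top}, it vanishes.\fini

\begin{thm}\label{key}
Assume $(*)$. Let $V$ be a graded $S$-module whose components are finitely generated reflexive $A$-modules. Assume that

{\rm(a)} $V$ has a finitely generated graded submodule $N$ with $\dim_A(V_\g/N_\g)\leq1$ for all $\g$,

{\rm(b)} $H^2_\im(V)$ has a finitely generated graded submodule $T$ with $T_\g=H^2_\im(V_\g)$ for infinitely many $\g>0$.

Then $V$ is finitely generated.
\end{thm}

{\it Proof.} By (a), $V\subseteq N\otimes_AK$. By (b), $H^2_\im(V)/T$ is $\pp$-torsion. We use induction on the Krull dimension $d$ of the $K[X]$-module $N\otimes_AK$. If $d\leq0$, then $V$ has finitely many nonzero components and we are done. Let $d=e+1\geq1$.

\smallskip
{\it Step 1: a Noether normalization.} The associated primes of $N$ in $A[X]$ meet $A$ in zero, so they have height at least $n-d$. Hence $\dim N\leq d+3$.

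Let $\Iq\subset A[X]$ be a prime in the support of $T$ that does not contain all the $X_j$. Then $\im\subseteq\Iq$, and $H^2_\im(V_\Iq)=T_\Iq$ is a nonzero finitely generated $A[X]_\Iq$-module. By Nakayama's lemma and Lemma \ref{top}, $H^3_\im(V_\Iq)\neq0$. As $V$ and $N$ have the same annihilator, Grothendieck's vanishing theorem gives $\dim N_\Iq\geq3$. It follows that $\dim T\leq d$.

We can therefore choose linear forms $t_0,\ldots,t_e\in A[X]$ such that $T/\im T$ is finite over $k[t]$ and $N\otimes_AK$ is finite over $K[t]$. Indeed, each condition holds for general coefficients, in $k$ and in $K$ respectively, and every residue class modulo $\im$ in $A^{nd}$ is Zariski dense in $K^{nd}$. Then $B:=A[t_0,\ldots,t_e]$ is a polynomial ring. The module $T$ is finite over $B$, since a power of $\im$ kills it.

\smallskip
{\it Step 2: general fibres.} Fix a set $\Theta\subset A$ of representatives of $k$, and give $\Theta^e$ the Zariski topology of $k^e$. For $\tau\in\Theta^e$ and an $S$-module $Z$, set
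$$
Z^\tau:=Z/(t_0-1,\,t_1-\tau_1,\ldots,t_e-\tau_e)Z .
$$
Let $\Omega$ be the set of $\tau$ for which this sequence is weakly regular on $V$, $H^2_\im(V)$ and $H^3_\im(V)$.

The element $t_0-1$ is a nonzerodivisor on every graded module. A countably generated $A[X]$-module has countably many associated primes, and each of them contains $t_j-\tau_j$ for at most one $\tau_j\in\Theta$. So when $\tau_1,\ldots,\tau_e$ are chosen in turn, only countably many values are excluded at each stage. As $k$ is uncountable, $\Omega$ is not contained in a countable union of proper closed subsets of $\Theta^e$. (For $e=0$, $\Omega=\Theta^0$ is a point.)

Let $\tau\in\Omega$. The long exact sequences of local cohomology give $H^j_\im(V^\tau)=H^j_\im(V)^\tau$ for all $j$. Moreover $t_0-1$ is bijective on $H^2_\im(V)/T$. Hence $H^1_\im(V^\tau)=0$ and $H^2_\im(V^\tau)=T^\tau$. By Step 1, $T^\tau$ has finite length and $V^\tau$ has finite rank. So Lemma \ref{quotient} applies to $V^\tau$. Set $G_\tau:=V^\tau/(V^\tau)^\circ$.

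Let $\Omega_\infty$ be the set of $\tau\in\Omega$ such that $(V^\tau)^\circ$ is a torsion module. For $b\in\NN$, let $\Omega_b$ be the set of $\tau\in\Omega$ such that

-- the maps $V_b\to G_\tau$ and $T_b\to T^\tau$ are onto, and

-- some $v_\tau\in V_b$ maps to a nontorsion element of $(V^\tau)^\circ$.

Since $t_0$ acts as the identity on $V^\tau$, the images of the $V_b$ increase with $b$ and exhaust $V^\tau$. The same holds for $T$. Hence $\Omega=\Omega_\infty\cup\bigcup_b\Omega_b$, and one of these sets is dense.

We will use the following interpolation property. If $\Omega'\subseteq\Theta^e$ is dense and $\delta\geq0$, there is a subset $\Sigma\subseteq\Omega'$ with $\binom{\delta+e}{e}$ elements such that
\begin{equation}\label{interp}
B_\delta\to A^\Sigma,\qquad f\mapsto(f(1,\tau))_{\tau\in\Sigma},
\end{equation}
is bijective. Modulo $\im$ this is linear algebra, and bijectivity lifts to $A$.

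\smallskip
{\it Step 3: no $\Omega_b$ with $b\in\NN$ is dense.} Let $\theta$ be the least value of $\ell(T^\tau)$ on $\Omega$, attained at $\sigma$. Set $J:=(t_1-\sigma_1t_0,\ldots,t_e-\sigma_et_0)$ and $\bar T:=T/JT$. As $\bar T$ is finite over $A[t_0]$, multiplication by $t_0$ is bijective on it in large degrees. So $\bar T_\nu\simeq T^\sigma$ for $\nu\gg0$. The $J$-adic filtration of $T$ now gives
\begin{equation}\label{growth}
\ell(T_\g)\leq\sum_{\alpha\in\NN^e}\ell(\bar T_{\g-|\alpha|})=\theta\,\g^e/e!+o(\g^e).
\end{equation}

Suppose that $\Omega_b$ is dense. Take $\g\geq b$ with $T_\g=H^2_\im(V_\g)$, and $\Sigma\subseteq\Omega_b$ as in (\ref{interp}) for $\delta=\g-b$. Let $f_\tau\in B_\delta$ take the value $1$ at $\tau$ and $0$ at the other points of $\Sigma$. Multiplying by the $f_\tau$, we see that the maps
$$
\pi:V_\g\to\bigoplus_{\tau\in\Sigma}G_\tau\qquad\hbox{and}\qquad\rho:T_\g\to\bigoplus_{\tau\in\Sigma}T^\tau
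$$
are onto. Consider the finitely generated $R$-module $E:=\ker\pi$. It contains the elements $f_\tau v_\tau$, whose images in $\bigoplus_\tau V^\tau$ are linearly independent over $A$. Thus
$$
\rk(E)\geq|\Sigma|=\g^e/e!+o(\g^e).
$$
By Lemma \ref{quotient}, $H^1_\im(G_\tau)=0$ and $T^\tau$ embeds in $H^2_\im(G_\tau)$. Hence $H^2_\im(E)\simeq\ker\rho$, and (\ref{growth}) gives
$$
\ell(H^2_\im(E))\leq\ell(T_\g)-\theta|\Sigma|\leq o(\g^e).
$$
By (b), $\g$ can be taken arbitrarily large. This contradicts $(*)$. Therefore $\Omega_\infty$ is dense.

\smallskip
{\it Step 4: integrality.} Let $V'$ be the $B$-torsion submodule of $V$. Set $V'':=V/V'$, and let $N''$ be the image of $N$ in $V''$. We claim that $N''$ is finite over $B$.

Let $\Ip\subset A[X]$ be associated to $N''$. It suffices to show that each $X_j$ is integral over $B$ modulo $\Ip$. We have $\Ip\cap B=0$, and $C:=(A[X]/\Ip)\otimes_AK$ is a graded domain, finite over $K[t]$. Let $\chi(t,z)$ be the minimal polynomial over $K(t)$ of the class of $X_j$ in $C$. Its coefficients are forms in $K[t]$, and $C$ is a finite extension of $K[t][z]/(\chi)$.

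Let $\tau\in\Omega_\infty$. Then $X_j$ acts on the finite $A$-module $G_\tau$, and $G_\tau\otimes_AK=N^\tau\otimes_AK$. So there is a monic $g\in A[z]$ such that $g(X_j)$ kills $N^\tau\otimes_AK$. Let $\xi\in\bar K$ be a root of $\chi(1,\tau,z)$. By lying over, some $K$-algebra map $C\to\bar K$ sends $t$ to $(1,\tau)$ and $X_j$ to $\xi$. It defines a point in the support of $N^\tau\otimes_AK$, so $g(\xi)=0$. Thus all roots of $\chi(1,\tau,z)$ are integral over $A$. As $A$ is normal, $\chi(1,\tau,z)\in A[z]$.

Since $\Omega_\infty$ is dense, (\ref{interp}) shows that $\chi\in B[z]$. This proves the claim.

\smallskip
{\it Step 5: the induction.} Embed the finite torsion free $B$-module $N''$ in a finite graded free $B$-module $F$. Then $V''\subseteq F\otimes_AK$. By (a), the image of $V''_\g$ in $(F_\g\otimes_AK)/F_\g$ has dimension at most one. This image is zero, because the associated primes of $K/A$ have height one. So $V''\subseteq F$. It follows that $V''$ and $H^1_\im(V'')\simeq H^0_\im(F/V'')$ are finitely generated.

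The components of $V'$ are reflexive, as those of $V''$ are torsion free. The module $V'$ satisfies (a) with $N\cap V'$, and $\dim((N\cap V')\otimes_AK)<d$. The exact sequence
$$
H^1_\im(V'')\to H^2_\im(V')\to H^2_\im(V)
$$
shows that the inverse image of $T$ in $H^2_\im(V')$ is finitely generated, so $V'$ satisfies (b). By induction $V'$ is finitely generated, and hence so is $V$.\fini

\section{Duality in dimension three}

We keep the hypotheses and notation of Section 4. For a graded $S$-module $Z$, set
$$
a(Z):=\sup\{\g\ \vert\ H^0_\pp(Z)_\g\neq0\}.
$$
One has $a(Z)<\infty$ if $Z$ is finitely generated, or is the localization of such a module at a multiplicative subset of $A$. This condition passes to submodules and to extensions. It also passes to the quotient by a finitely generated submodule $U$, since $H^1_\pp(U)$ vanishes in large degrees.

\begin{thm}\label{three}
Assume $(*)$. For every finitely generated graded $S$-module $M$ and every $i$, the module $H^0_\im(H^i_\pp(M))$ is tame.
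\end{thm}

{\it Proof.} Take the graded Matlis dual of the spectral sequence (\ref{ss}). By local duality over $A$, its second page is
$$
L^{p,q}=\bigoplus_{\g}\Ext_A^{3-p}(H^q_{-\g},A)\qquad(0\leq p\leq3),
$$
and its differentials are $S$-linear maps $L_r^{p,q}\to L_r^{p-r,q+r-1}$. The abutment of (\ref{ss}) is Artinian and $A$ is complete, so each $L_\infty^{p,q}$ is finitely generated \cite[3.6.17]{BH}. The components of $L^{p,q}$ have dimension at most $p$ over $A$, and those of $L^{3,q}$ are reflexive.

The differentials leaving the column $p=3$ land in the columns $p\leq1$. So $L^{3,q}$ satisfies condition (a) of Theorem \ref{key}, with $N=L_\infty^{3,q}$. In particular it embeds in $L_\infty^{3,q}\otimes_AK$, and $a(L^{3,q})<\infty$.

Assume that $L^{0,i}_\g=0$ for infinitely many $\g>0$. We must show that $L^{0,i}_\g=0$ for all $\g\gg0$. The assumption makes $L^{0,i}$ an $\pp$-torsion module, so it suffices to prove that $a(L^{0,i})<\infty$.

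Set $L:=L^{2,i-1}$ and let $\psi:L\to L^{0,i}$ be the differential. Its kernel $U=L_\infty^{2,i-1}$ is finitely generated. There is an exact sequence
$$
0\to L_\infty^{3,i-2}\to L_3^{3,i-2}\to\coker\psi\to L_\infty^{0,i}\to0
$$
with $L_3^{3,i-2}\subseteq L^{3,i-2}$, so $a(\coker\psi)<\infty$. As ${\rm im}\,\psi\simeq L/U$, it remains to show that $a(L)<\infty$. We treat $L/H^0_\im(L)$ and $H^0_\im(L)$ separately.

Let $y_1,y_2,y_3$ generate $\im$. Since $L/U\subseteq L^{0,i}$ is $\im$-torsion, $L/H^0_\im(L)$ embeds in $\bigoplus_jL_{y_j}=\bigoplus_jU_{y_j}$. Thus $a(L/H^0_\im(L))<\infty$.

For a finitely generated $A$-module $E$, the spectral sequence
$$
H^p_\im(\Ext^q_A(E,A))\Rightarrow\Ext_A^{p+q-3}(E,H^3_\im(A))
$$
has zero abutment in degrees one and two. It gives a natural isomorphism $H^0_\im(\Ext^1_A(E,A))\simeq H^2_\im(\Hom_A(E,A))$. Hence $H^0_\im(L)\simeq H^2_\im(V)$ as graded $S$-modules, where $V:=L^{3,i-1}$. We have $U_\g=L_\g$ whenever $L^{0,i}_\g=0$. So $V$ satisfies condition (b) of Theorem \ref{key}, with $T=H^0_\im(U)$, and $V$ is finitely generated. As $H^0_\im(V)=H^1_\im(V)=0$, the module
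$$
H^0_\pp(H^2_\im(V))\simeq H^2_{\im+\pp}(V)
$$
is Artinian, so it vanishes in large degrees. Thus $a(H^0_\im(L))<\infty$.\fini

\section{Tameness and the dimension of the base ring}

We return to an arbitrary Noetherian ring $R$. For an ideal $I$, $\depth_I$ and $\cd_I$ denote the least and the greatest $j$ for which $H^j_I$ does not vanish.

\begin{thm}\label{dim2}
Let $R$ be a Noetherian ring of dimension at most two, $S$ a Noetherian standard graded $R$-algebra and $M$ a finitely generated graded $S$-module.

There is an integer $\mu_0$ such that, for every $i$ and every ideal $I$ of $R$,
$$
\ass_R(H^i_\pp(M)_\mu),\qquad\depth_I(H^i_\pp(M)_\mu)\qquad\hbox{and}\qquad\cd_I(H^i_\pp(M)_\mu)
$$
are independent of $\mu\leq\mu_0$. In particular, $H^i_\pp(M)$ is tame.
\end{thm}

{\it Proof.} Theorem \ref{codim2} applies to all primes of $R$. For a finitely generated module $E$, the depths of the localizations determine the three invariants. Indeed, $\ass_R(E)$ is the set of primes $\iq$ with $\depth E_\iq=0$, and $\depth_I(E)=\inf_{\iq\supseteq I}\depth E_\iq$. Finally, $\cd_I(E)$ depends only on $\ass_R(E)$ by \cite[4.6]{CJR}.\fini

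Consider the following properties of $R$, each required for all $S$, $M$ and $i$:

\smallskip
(A) $\ass_R(H^i_\pp(M)_\mu)$ is constant for $\mu\ll0$,

(S) $\supp_R(H^i_\pp(M)_\mu)$ is constant for $\mu\ll0$,

(T) $H^i_\pp(M)$ is tame.

\smallskip
\noindent Clearly (A) $\Rightarrow$ (S) $\Rightarrow$ (T).

\begin{thm}\label{which}
Let $R$ be a Noetherian ring.

{\rm(i)} If $\dim R\leq2$, then {\rm(A)} holds.

{\rm(ii)} If $\dim R\geq4$, then {\rm(S)} fails.

{\rm(iii)} If a finitely generated $R$-module has finite depth at least three at some maximal ideal, then {\rm(T)} fails. In particular, for $R$ Cohen-Macaulay, each of {\rm(A)}, {\rm(S)} and {\rm(T)} is equivalent to $\dim R\leq2$.

{\rm(iv)} If $R$ is a complete local domain of dimension three with uncountable residue field that satisfies $(*)$, then {\rm(A)} holds.
\end{thm}

{\it Proof.} Claim (i) is part of Theorem \ref{dim2}. In (iii), the maximal ideal contains a regular sequence of length three on the module, and Corollary \ref{wild} applies. Claim (iv) follows from Theorem \ref{three} for the maximal ideal and from Theorem \ref{codim2} for the other primes.

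For (ii), let $\iq$ be a prime of height at least four. Choose $a_1,a_2,a_3\in\iq R_\iq$ so that $a_j$ avoids the nonmaximal associated primes of $R_\iq/(a_1,\ldots,a_{j-1})$. Let $\ip R_\iq$ be minimal over $(a_1,a_2,a_3)$. Then $\ip\neq\iq$, so $a_1,a_2,a_3$ is a regular sequence in $R_\ip$. Corollary \ref{wild} gives a finitely generated graded $R_\ip[X_1,X_2,X_3]$-module whose second local cohomology is not tame. This module is the localization of a finitely generated graded $R[X_1,X_2,X_3]$-module $M$. Then $\ip$ lies in $\supp_R(H^2_\pp(M)_\mu)$ for infinitely many $\mu<0$, and outside it for infinitely many others.\fini

\begin{example}\label{exist}
Let $Y$ be a smooth connected complex projective surface, and $D$ an ample globally generated divisor with $K_Y\cdot D<5D^2$. Let $R$ be the completion of $\bigoplus_{j\geq0}H^0(Y,{\mathcal O}_Y(jD))$ at its vertex. It is a normal local domain of dimension three with residue field ${\bf C}$. Following Chen \cite{Ch}, Anghel and Chindea prove in \cite[1.2(a)]{AC} that every finitely generated $R$-module $E$ satisfies
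$$
\ell(H^2_\im(E))\geq\frac{K_Y^2-8\chi({\mathcal O}_Y)-D^2}{8}\,\rk_R(E).
$$
The Hirzebruch--Kummer surface used in \cite{Ch}, which comes from \cite{An}, has $K_Y\sim4D$, $D^2=1080$ and $\chi({\mathcal O}_Y)=1926$. For it the constant is $99$, so $(*)$ holds. (See also \cite{OA} for the nonexistence of small Cohen-Macaulay modules.)

By Theorem \ref{which}(iv), this ring of dimension three satisfies (A). Hence none of (A), (S) and (T) implies $\dim R\leq2$. This example is the only place where we use these preprints.
\end{example}

\begin{remark}
Theorem \ref{which} decides (A) and (S) in every dimension other than three. For a complete local domain of dimension three with uncountable residue field, it leaves one case open: $(*)$ fails, and yet no finitely generated module has depth three. In dimension at least four, we do not know whether (T) always fails without the hypothesis of (iii). Finally, unlike \cite[7.3]{CJR}, our proofs give no explicit value for $\mu_0$.
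\end{remark}

\begin{thebibliography}{99}

\bibitem{An}
C. Anghel.
\newblock Polarized varieties without arithmetically Cohen-Macaulay bundles and section rings without graded maximal Cohen-Macaulay modules in characteristic zero.
\newblock arXiv:2609.15589.

\bibitem{AC}
C. Anghel, F. Chindea.
\newblock Geometric obstructions to lim Cohen-Macaulay sequences.
\newblock arXiv:2611.41725.

\bibitem{BB}
R. B\"ar, M. Brodmann.
\newblock Asymptotic depth of twisted higher direct image sheaves.
\newblock Proc. Amer. Math. Soc. {\bf 137} (2009).

\bibitem{BM}
B. Bhatt, L. Ma.
\newblock Local cohomology modules with nonclosed support.
\newblock arXiv:2607.28096.

\bibitem{Br}
M. Brodmann.
\newblock A cohomological stability result for projective schemes over surfaces.
\newblock J. Reine Angew. Math. {\bf 606} (2007), 179--192.

\bibitem{BFL}
M. Brodmann, S. Fumasoli, C. S. Lim.
\newblock Low-codimensional associated primes of graded components of local cohomology modules.
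\newblock J. Algebra {\bf 275} (2004), 867--882.

\bibitem{BFT}
M. Brodmann, S. Fumasoli, R. Tajarod.
\newblock Local cohomology over homogeneous rings with one-dimensional local base ring.
\newblock Proc. Amer. Math. Soc. {\bf 131} (2003), 2977--2985.

\bibitem{BrH}
M. Brodmann, M. Hellus.
\newblock Cohomological patterns of coherent sheaves over projective schemes.
\newblock J. Pure Appl. Algebra {\bf 172} (2002), 165--182.

\bibitem{BJ}
M. Brodmann, M. Jahangiri.
\newblock Tame loci of certain local cohomology modules.
\newblock arXiv:1106.3638.

\bibitem{BH}
W. Bruns, J. Herzog.
\newblock {\em Cohen-Macaulay rings}, revised edition.
\newblock Cambridge University Press, 1998.

\bibitem{CCHS}
M. Chardin, S. D. Cutkosky, J. Herzog, H. Srinivasan.
\newblock Duality and tameness.
\newblock arXiv:0704.0102.

\bibitem{CJR}
M. Chardin, J.-P. Jouanolou, A. Rahimi.
\newblock The eventual stability of depth, associated primes and cohomology of a graded module.
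\newblock arXiv:1203.4342.

\bibitem{Ch}
L. Chen.
\newblock A local cohomology obstruction to small Cohen-Macaulay modules.
\newblock arXiv:2609.24142.

\bibitem{CH}
S. D. Cutkosky, J. Herzog.
\newblock Failure of tameness for local cohomology.
\newblock J. Pure Appl. Algebra {\bf 211} (2007), 428--432.

\bibitem{HR}
M. Hochster, J. L. Roberts.
\newblock The purity of the Frobenius and local cohomology.
\newblock Adv. Math. {\bf 21} (1976), 117--172.

\bibitem{Ka}
M. Katzman.
\newblock An example of an infinite set of associated primes of a local cohomology module.
\newblock J. Algebra {\bf 252} (2002), 161--166.

\bibitem{OA}
OpenAI.
\newblock A complete local domain without a small Cohen-Macaulay module.
\newblock Preprint, September 2026, github.com/openai/math.

\bibitem{Si}
A. K. Singh.
\newblock $p$-torsion elements in local cohomology modules.
\newblock Math. Res. Lett. {\bf 7} (2000), 165--176.

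\end{thebibliography}
\end{document}
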